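\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\FF}{{\mathcal{F}}}
\newcommand{\DD}{{\mathcal{D}}}
\newcommand{\NN}{{\mathcal{N}}}
\newcommand{\AAA}{{\mathcal{A}}}
\newcommand{\BB}{{\mathcal{B}}}
\newcommand{\hh}{{\mathfrak{h}}}
\newcommand{\kk}{{\mathbf{k}}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\QED}{\mbox{\rule[-1.5pt]{6pt}{10pt}}}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{example}[claim]{Example}
\newtheorem{remark}[claim]{Remark}
\newtheorem{remarks}[claim]{Remarks}
\newcommand{\Section}[1]{\setcounter{equation}{0}%
  \renewcommand{\thesection}{\Roman{section}}\section{#1}%
  \renewcommand{\thesection}{\arabic{section}}}

\begin{document}

\title{Interband Radiative Transitions\\ at Arbitrary Coupling}
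\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{quote}
{\small We consider a nonrelativistic electron which moves along a
line or in a plane, in a bounded potential, and is minimally coupled
to the quantized electromagnetic field of three-dimensional space.
There is no infrared cut-off, no dipole approximation, and no
restriction on the photon number, the energy, or the size of the
charge. For a periodic potential we prove that at every quasimomentum
the spectrum is purely absolutely continuous above its lowest point.
Thus all excited bands dissolve, and no golden-rule condition is
needed. For a potential without periods, a random one for instance,
the same holds for the whole Hamiltonian. We then show that every
state satisfies the ground-state condition asymptotically in time.
Its mean velocity is asymptotically at most that of light, and in a
weakly coupled crystal the electron ends in the lowest band with
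probability close to one.}
\end{quote}
\newpage


\Section{Introduction}

The mathematical theory of radiative decay goes back to Friedrichs
\cite{Fr}, who showed how an eigenvalue coupled to a continuum
disappears from the spectrum. For atoms interacting with the quantized
electromagnetic field the corresponding result is due to Bach,
Fr\"ohlich and Sigal \cite{BFS}, see also \cite{DJ}. Below the
ionization threshold the excited levels become resonances, provided
the coupling is weak and the Fermi golden rule gives them a nonzero
width. H\"ubner and Spohn \cite{HS} asked what can be said without
perturbation theory. For confined particles Georgescu, G\'erard and
M\o ller \cite{GGM} excluded singular continuous spectrum at any
coupling, but their method leaves room for embedded eigenvalues.
Relaxation to the ground state and asymptotic completeness were
established for weakly coupled spin-boson models in
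\cite{DK}, \cite{DGK} and \cite{FS}.

Less is known about a particle which is able to travel. Scattering
theory was developed by Fr\"ohlich, Griesemer and Schlein \cite{FGS}
with an infrared cut-off, local decay was proved in \cite{CFFS}, and
resonances of a moving atom were constructed in \cite{BFFS}. These
works need a weak coupling, and they keep the particle slower than
light. For a faster one, De Roeck, Fr\"ohlich and Pizzo \cite{DFP}
showed that Cherenkov radiation destroys the mass shell, again for
weak coupling.

In a crystal the unstable states form whole bands. Dittrich, Exner and
Hirokawa \cite{DEH} pointed out that their decay ought to be described
by a periodic Schr\"odinger operator coupled to a quantized field. In
view of its difficulty they analyzed a substitute with two bands and
at most one photon, and found that the upper band moves to the lower
complex halfplane when the coupling is weak. We know of no published
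proof of interband decay in the full model.

Here we give one for crystals of dimension one and two, the first
being the example that motivates \cite{DEH}. We show that nothing of
the excited bands survives. This holds for every continuous periodic
potential, at all energies and quasimomenta, and for every nonzero
charge. Band crossings, degeneracies and forbidden one-photon
transitions make no difference. Periodicity is not essential either:
for a potential without periods the field removes all the singular
spectrum above the ground-state energy, including that due to Anderson
localization. The same argument controls the long time behavior of
arbitrary states.

The idea is the following. A state from the singular subspace emits no
photons, so its $n$-photon emission amplitudes vanish for all $n$. By
induction on $n$, these amplitudes are Laplace transforms of
imaginary-time correlation functions of the charge density. A photon
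can leave a line or a plane at any angle. Its frequency and its
momentum along the crystal therefore range independently over an open
set, and the correlation functions must vanish identically. It follows
that no operation on the electron can lower the energy of the state,
and only a ground state has this property. The argument does not cover
three-dimensional crystals, and it gives no decay rates.

Several of the tools are classical. We use asymptotic fields in the
manner of H\o egh-Krohn \cite{HK}, the covariant field operators of
Power and Zienau \cite{PZ}, Kato smoothness, and the reduction formula
of Lehmann, Symanzik and Zimmermann \cite{LSZ}. The passage from
emission amplitudes to correlation functions is modelled on crossing
symmetry in quantum field theory, and on Ruelle's reconstruction of
Wightman functions from Green functions \cite{Ru}.

The paper is arranged as follows. The model is defined in Section~II.
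In Section~III we show that the emission amplitudes vanish on the
singular subspace, and at late times on every state. Section~IV
contains the continuation to imaginary time. The spectral result,
Theorem~\ref{spectrum}, is derived in Section~V. In Section~VI we
prove Theorems~\ref{relax} and \ref{band} about the time evolution.


\Section{Description of the model}

We put $\hbar=c=m=1$. The electron moves in a subspace
$\R^d\subset\R^3$, where $d=1$ or $d=2$. A photon momentum is written
as $\kk=(k,k_\perp)$ with $k\in\R^d$, and $\omega=|\kk|$. Let $\FF$ be
the symmetric Fock space over $\hh=L^2(\R^3\times\{1,2\})$, and put
$$ H_f=d\Gamma(\omega)\,,\qquad P_f=d\Gamma(k)\,,\qquad
   \phi(h)=a^*(h)+a(h)\,. $$
The formfactor is the $\R^d$-valued function
$$ g(\kk,\nu)=\frac{\rho(\omega)}{\sqrt{2\omega}}\;
   \epsilon^{\parallel}(\kk,\nu)\,, $$
where $\epsilon^\parallel$ is the projection of the polarization
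vector onto $\R^d$. The Hamiltonian on $L^2(\R^d)\otimes\FF$ is
\begin{equation} \label{Htot}
{\mathbf H}=\tfrac12\big(p-\kappa\,\phi(e^{-ik\cdot x}g)\big)^2
+V(x)+H_f\,,\qquad p=-i\nabla\,.
\end{equation}
We suppose that
\begin{description}
\item{\em (a1)} $V$ is real, bounded and continuous, and the charge
$\kappa$ is real and nonzero;
\item{\em (a2)} $\rho$ is real, bounded, continuous and nowhere zero
on $(0,\infty)$, and it decays at infinity faster than any power.
\end{description}
A Gaussian charge distribution satisfies {\em (a2)}.

Let $\Gamma$ be a closed subgroup of $\R^d$ consisting of periods of
$V$, and let $X=\R^d/\Gamma$. The transformation of Lee, Low and Pines
\cite{LLP} and the Floquet decomposition with respect to $\Gamma$ turn
$\mathbf H$ into a direct integral of the operators
\begin{equation} \label{HP}
H(P)=\tfrac12 v^2+V(x)+H_f\,,\qquad v=P+p-P_f-\kappa\phi(g)\,,
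\end{equation}
on $\HH=L^2(X)\otimes\FF$. Here $v$ is the velocity of the electron
and $P\in\R^d$ is the total quasimomentum. If $\Gamma=\{0\}$, every
$H(P)$ is unitarily equivalent to $\mathbf H$. We denote
$$ E(P)=\inf\sigma(H(P))\,. $$

\begin{example} \label{crystal}
{\rm Let $\Gamma$ be a lattice. For $\kappa=0$ each Bloch band
contributes an eigenvalue of $H(P)$, and all but the lowest one are
embedded in the continuum of states containing photons. For
$\kappa\ne0$ we call $P\mapsto E(P)$ the lowest dressed band. The
one-dimensional crystal of \cite[Example~2.3]{DEH} corresponds to
keeping two bands and one photon and neglecting the recoil.}
\end{example}

The next proposition is essentially known \cite{Hi}, \cite{HH}; we
include the short proof. Put $L=\frac12(p-P_f)^2+H_f$. This is a
multiplication operator in the momentum representation. It has a core
$\DD$ consisting of the vectors with finitely many photons and all
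momenta bounded.

\begin{proposition} \label{sa}
Under the assumptions {\it (a1)} and {\it (a2)}, $H(P)$ is
self-adjoint on the domain of $L$ and bounded below by $\inf V$. If
$c>-\inf V$, then $H_f^m(H(P)+c)^{-m}$ is bounded for every $m$.
\end{proposition}
{\sl Proof:} The operator $T_\kappa=\frac12v^2+H_f$ is a polynomial in
$\kappa$ with $L$-bounded coefficients. For $\xi\in\DD$,
$$ \Re\,(v_j^2\xi,H_f\xi)=\|H_f^{1/2}v_j\xi\|^2
   +\tfrac12\,(\xi,[v_j,[v_j,H_f]]\xi)\,, $$
and the double commutator is a field operator plus a constant. Hence
$\|v^2\xi\|$, $\|H_f\xi\|$ and $\|H_f^{1/2}v_j\xi\|$ are bounded by
$C\|(T_\kappa+1)\xi\|$. Since $P+p-P_f=v+\kappa\phi(g)$, so is
$\|L\xi\|$, with $C$ locally uniform in $\kappa$. The Kato--Rellich
theorem then carries the self-adjointness from $\kappa=0$ to any
$\kappa$ in finitely many steps.

Conjugation by $e^{isH_f}$ replaces $g$ with $e^{is\omega}g$. By {\em
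(a2)} the function $s\mapsto e^{isH_f}(H(P)+c)^{-1}e^{-isH_f}$ is
therefore smooth, with values in the bounded operators from $\HH$ to
$D(L)$. Consequently the resolvent maps $D(H_f^m)$ into
$D(H_f^{m+1})$. \quad \QED \vspace{2mm}

From now on we fix $P$ and write
\begin{equation} \label{HK}
H=H(P)\,,\qquad H_K=H(P-K)=H-K\cdot v+\tfrac12K^2\,,\qquad
\psi_t=e^{-itH}\psi\,.
\end{equation}

\begin{remarks} \label{cont}
{\rm (a) The resolvent of $H_K$ is norm continuous in $K$ and
$\kappa$. Since $v$ is infinitesimally $H$-bounded, $e^{-sH_K}$ is an
entire function of $K$ for $s>0$, see
\cite[Thm~IX.2.6]{Ka}. \\
(b) All the $H_K$ have the form domain $Q=D(L^{1/2})$. If $\theta$ is
a bounded continuous function, $\theta(H_K)$ is bounded on $Q$,
locally uniformly in $K$. As an operator from $Q$ to $\HH$ it is a
norm limit of compactly supported continuous functions of $H_K$, and
it is norm continuous in $K$.}
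\end{remarks}


\Section{Emission amplitudes}

The spectral and the dynamical problem can be treated together. We
call a bounded operator $Z$ on $\HH$ {\em negligible} if
\begin{description}
\item{\em (i)\phantom{i}} $Z$ vanishes on the singular subspace of
$H$, that is, on the orthogonal complement of its absolutely
continuous subspace,
\item{\em (ii)} $\|Z\psi_t\|\to0$ as $t\to\infty$ for every
$\psi\in\HH$.
\end{description}
The negligible operators form a norm closed subspace $\NN$. It is
stable under multiplication by bounded operators from the left and by
bounded functions of $H$ from the right. By dominated convergence it
is also stable under strong integrals with integrable norm.

We shall need one polarization only. We choose
$\epsilon(\kk,1)=\omega^{-1}(|k_\perp|\hat k,-|k|\hat k_\perp)$, where
the hats denote unit vectors. Then
$$ g(\kk,1)=\gamma(\omega,k)\,k\,,\qquad
   \gamma(\omega,k)=\frac{\rho(\omega)}{\sqrt{2\omega}}\,
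   \frac{\sqrt{\omega^2-k^2}}{\omega|k|}\,. $$
The function $\gamma$ is continuous and nowhere zero in the set
$$ {\mathcal C}=\{(\omega,k)\in\R\times\R^d:\ \omega>|k|>0\}\,, $$
which is open in $\R^{1+d}$. This is where $d<3$ is used.

For $(\omega,k)\in\mathcal C$ let $a(\omega,k)$ be the average of
$a(\kk,1)$ over the set $|k_\perp|^2=\omega^2-k^2$, which is a pair of
points or a circle. Put
$$ b(\omega,k)=\frac1\omega\left(1+
   \frac{a(\omega,k)}{\kappa\gamma(\omega,k)}\right). $$
For a compact ${\mathcal C}'\subset\mathcal C$ we have
\begin{equation} \label{ebound}
\int_{{\mathcal C}'}\|b(\omega,k)\xi\|^2\,d\omega\,dk
\le C\,\|(H_f+1)^{1/2}\xi\|^2.
\end{equation}
The canonical commutation relations give
$av=(v-k)a-\kappa\gamma k$ and $aH_f=(H_f+\omega)a$ on $\DD$. Hence
$bv=(v-k)b$ and $bH_f=(H_f+\omega)b-1$, so that
\begin{equation} \label{pull}
b(\omega,k)\,H_K=(H_{K+k}+\omega)\,b(\omega,k)-1\,.
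\end{equation}

Fix $n\ge1$. For $j=1,\dots,n$ take $f_j\in C_c^\infty(\R)$ and a
closed ball $B_j\subset\R^d$ with
$\supp f_j\times B_j\subset\mathcal C$. Define
$$ u_j(t)=\int f_j(\omega)e^{i\omega t}\,d\omega\,,\qquad
   b_j(t)=\int f_j(\omega)e^{i\omega t}\,b(\omega,k_j)\,d\omega\,. $$
The $u_j$ are Schwartz functions. We regard $b_j(t)$ as an operator
from $Q$ to $L^2(B_j;\HH)$, the variable being $k_j$. These operators
commute, and they map $D(H_f^{m+1/2})$ to $L^2(B_j;D(H_f^m))$ with
norms bounded in $t$. For $I\subset\{1,\dots,n\}$ we put
$$ K_I=\sum_{j\in I}k_j\,,\qquad
   \psi^I(t)=\prod_{j\in I}b_j(t)\,\psi_t\ \in\
   L^2\Big(\prod_{j\in I}B_j;\HH\Big)\,. $$

\begin{lemma} \label{system}
Let $\|\psi\|\le1$ and $\psi=1_{(-\infty,E]}(H)\psi$. Then
\begin{equation} \label{tri}
i\partial_t\psi^I(t)=H_{K_I}\psi^I(t)
-\sum_{j\in I}u_j(t)\,\psi^{I\setminus\{j\}}(t)\,.
\end{equation}
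Moreover, $\|\psi^I(t)\|\le C\|b_j(t)\psi_t\|^{1/2}$ for $j\in I$,
with $C$ independent of $t$ and $\psi$.
\end{lemma}
{\sl Proof:} By Proposition~\ref{sa}, $\psi_t$ is a smooth function of
$t$ with values in $D(H_f^m)$ for every $m$, and its norm there is
bounded uniformly in $t$ and $\psi$. Apply (\ref{pull}) repeatedly on
$\DD$. Test the resulting identity against vectors of $\DD$ multiplied
by continuous functions of the $k_j$, and move the creation operators
to the test vector. In this form the identity extends by continuity to
$D(H)$, in particular to $\psi_t$. The test vectors span a core of the
direct integral of the $H_{K_I}$. Hence $\psi^I(t)$ lies in its
domain, and (\ref{tri}) follows. Finally,
$$ \|\psi^I(t)\|^2\le C\|(H_f+1)^{n/2}b_j(t)\psi_t\|^2
   \le C\|b_j(t)\psi_t\|\,\|(H_f+1)^{n}b_j(t)\psi_t\|\,, $$
and the last factor is bounded. \quad \QED \vspace{2mm}

For $I=\{j\}$ the equation (\ref{tri}) shows that the limits
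$$ b_j^\pm\psi=\lim_{t\to\pm\infty}e^{itH_{k_j}}b_j(t)\psi_t $$
exist whenever $\psi$ has a bounded spectral support.

\begin{lemma} \label{smooth}
Let $F\in C_c(\R)$. Then $b_j^\pm F(H)$ is bounded, it vanishes on the
singular subspace of $H$, and $\|b_j^\pm F(H)\psi_s\|\to0$ as
$s\to\infty$ for all $\psi\in\HH$.
\end{lemma}
{\sl Proof:} The boundedness follows from (\ref{ebound}). Put
$\xi=F(H)\psi$. We have
$\|b_j^\pm\xi_s\|=\lim_{t\to\pm\infty}\|b_j(t-s)\xi_t\|$. By the
Plancherel theorem and (\ref{ebound}),
$$ \int\|b_j(t-s)\xi_t\|^2\,ds
   =2\pi\int\!\!\int_{B_j}|f_j(\omega)|^2\,
   \|b(\omega,k)\xi_t\|^2\,dk\,d\omega\le C\|\psi\|^2 $$
uniformly in $t$. The Fatou lemma gives
$\int\|b_j^\pm F(H)\psi_s\|^2ds\le C\|\psi\|^2$. Thus $b_j^\pm F(H)$
is $H$-smooth, and the range of its adjoint lies in the absolutely
continuous subspace \cite[Thm~XIII.23]{RS}. The function
$s\mapsto\|b_j^\pm F(H)\psi_s\|$ is Lipschitz continuous and square
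integrable, so it tends to zero. \quad \QED \vspace{2mm}

Now we define the amplitudes. Write $K=k_1+\dots+k_n$. Given distinct
times $t=(t_1,\dots,t_n)$, let $\sigma$ be the permutation with
$t_{\sigma(1)}<\dots<t_{\sigma(n)}$, and put
\begin{equation} \label{gaps}
I_m=\{\sigma(1),\dots,\sigma(m)\}\,,\qquad
r_m=t_{\sigma(m+1)}-t_{\sigma(m)}\,,\qquad m=1,\dots,n-1\,.
\end{equation}
The unitary operator
\begin{equation} \label{T}
T(t)=e^{it_{\sigma(n)}H_K}\,e^{-ir_{n-1}H_{K_{I_{n-1}}}}\cdots
e^{-ir_1H_{K_{I_1}}}\,e^{-it_{\sigma(1)}H}
\end{equation}
represents the time-ordered product of the charge densities
$e^{-ik_j\cdot x(t_j)}$. The amplitude for the emission of $n$ photons
is
\begin{equation} \label{S}
S(k_1,\dots,k_n)=\int_{\R^n}u_1(t_1)\cdots u_n(t_n)\,T(t)\,dt\,.
\end{equation}

\begin{proposition} \label{emission}
Let $k_j\ne0$ and $\supp f_j\subset(|k_j|,\infty)$ for $j=1,\dots,n$.
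Then $S(k_1,\dots,k_n)F(H)\in\NN$ for every $F\in C_c(\R)$.
\end{proposition}
{\sl Proof:} Choose for $B_j$ small balls centered at the given
momenta. Let $\psi$ be as in Lemma~\ref{system}, and put
$\chi^I(t)=e^{itH_{K_I}}\psi^I(t)$. Then $\chi^\emptyset=\psi$ and
$$ \partial_t\chi^I=i\sum_{j\in I}u_j(t)\,e^{itH_{K_I}}
   e^{-itH_{K_{I\setminus\{j\}}}}\chi^{I\setminus\{j\}}\,. $$
We solve this triangular system on $[-\tau,\tau]$ by iteration. The
result is
$$ \Big\|\chi^{\{1,\dots,n\}}(\tau)-i^n\int_{[-\tau,\tau]^n}
   \prod_ju_j(t_j)\,T(t)\psi\,dt\,\Big\|
   \le C\sum_{I\ne\emptyset}\|\chi^I(-\tau)\|\,, $$
where $C$ depends only on the $L^1$ norms of the $u_j$ and on the
volumes of the balls. Letting $\tau\to\infty$ and using
Lemma~\ref{system} we get
$$ \|S\psi\|_{L^2(B_1\times\dots\times B_n;\HH)}
   \le C\sum_{j,\pm}\|b_j^\pm\psi\|^{1/2}\,. $$
By Lemma~\ref{smooth}, $SF(H)$ has the properties {\em (i)} and {\em
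(ii)} as an operator into this $L^2$ space. By Remark~\ref{cont}(b)
and dominated convergence, $S(k_1,\dots,k_n)F(H)$ is norm continuous
in the momenta. Both properties therefore hold at each interior point
of $B_1\times\dots\times B_n$. \quad \QED


\Section{Continuation to imaginary time}

Proposition~\ref{emission} concerns a sum over all time orderings, in
which each factor removes energy. We now deduce a statement about
single products of arbitrary functions of the operators $H_K$. It says
that, up to negligible operators, a product which transfers momentum
$K$ cannot lower the energy by more than $|K|$.

\begin{theorem} \label{cone}
Assume (a1) and (a2). Let $n\ge1$, let $K,K_1,\dots,K_{n-1}\in\R^d$,
and let $\theta_1,\dots,\theta_{n-1}$ be bounded continuous functions.
If $F_0,F_1\in C_c(\R)$ satisfy
\begin{equation} \label{gap}
\max\supp F_0<\min\supp F_1-|K|\,,
\end{equation}
then
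\begin{equation} \label{word}
F_0(H_K)\,\theta_{n-1}(H_{K_{n-1}})\cdots\theta_1(H_{K_1})\,F_1(H)
\in\NN\,.
\end{equation}
\end{theorem}
{\sl Proof:} We use induction on $n$ and assume the claim for all
smaller values; for $n=1$ nothing is assumed. The case $n=1$, $K=0$ is
trivial and we exclude it.

\medskip\noindent {\em (i) Choice of the parameters.}
Let $\delta>0$ be the difference of the two sides of (\ref{gap}), and
put $\varepsilon=\delta/(20n)$. By a partition of unity we may suppose
that
$$ \supp F_0\subset[\mu-\varepsilon,\mu]\,,\qquad
   \supp F_1\subset[\lambda,\lambda+\varepsilon]\,,\qquad
   \lambda-\mu\ge|K|+\delta\,. $$
Take any momenta such that
\begin{equation} \label{momenta}
k_j\ne0\,,\qquad \sum_jk_j=K\,,\qquad \sum_j|k_j|<|K|+\delta/2\,.
\end{equation}
They form a nonempty open subset of the plane $\sum k_j=K$. Put
$$ \omega_j^0=|k_j|+\frac1n\Big(\lambda-\mu-\sum_i|k_i|\Big)\,, $$
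so that $\sum\omega_j^0=\lambda-\mu$ and
$\omega_j^0\ge|k_j|+10\varepsilon$. For $j<n$ let $f_j$ be an
arbitrary test function supported in
$\Delta_j=(\omega_j^0-\varepsilon/n,\,\omega_j^0+\varepsilon/n)$. Let
$f_n$ be equal to one within the distance $4\varepsilon$ of
$\omega_n^0$, and supported within the distance $5\varepsilon$.
Proposition~\ref{emission} applies to these data.

\medskip\noindent {\em (ii) Truncation.}
For a nonempty proper subset $I\subset\{1,\dots,n\}$ put
$$ \tilde H_I=\max\big(H_{K_I},\,\lambda-|K_I|-\varepsilon\big)\,. $$
If $\Im r\le0$, then $e^{-irH_{K_I}}-e^{-ir\tilde H_I}$ is a compactly
supported continuous function of $H_{K_I}$ which vanishes above
$\lambda-|K_I|-\varepsilon$. We replace the operators $H_{K_{I_m}}$ in
(\ref{T}) by $\tilde H_{I_m}$ one at a time, from left to right, and
call the result $\tilde T(t)$. By the induction hypothesis each
replacement changes $T(t)F_1(H)$ by a negligible operator. With
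$$ G(t)=F_0(H_K)\,\tilde T(t)\,F_1(H) $$
we thus obtain from Proposition~\ref{emission}
\begin{equation} \label{Gneg}
\int_{\R^n}\prod_ju_j(t_j)\,G(t)\,dt\in\NN\,.
\end{equation}

\medskip\noindent {\em (iii) Integration over the last time.}
A common shift of all the times by $s$ changes $G(t)$ into
$e^{isH_K}G(t)e^{-isH}$. The integral (\ref{Gneg}) is therefore equal
to $\int u_n(s)Y(s)\,ds$, where
$$ Y(s)=\int_{\R^{n-1}}\prod_{j<n}u_j(\tau_j+s)\;
   e^{isH_K}\,G(\tau,0)\,e^{-isH}\,d\tau\,. $$
The function $Y$ is bounded and continuous. Its frequencies lie in the
set
$$ \sum_{j<n}\supp f_j+\supp F_0-\supp F_1\ \subset\
   [-\omega_n^0-3\varepsilon,\,-\omega_n^0+\varepsilon]\,. $$
By the choice of $f_n$ we have $\int u_n(s)Y(s)\,ds=2\pi Y(0)$. Hence
\begin{equation} \label{Y0}
Y(0)=\int_{\R^{n-1}}\prod_{j<n}u_j(\tau_j)\,G(\tau,0)\,d\tau\in\NN\,.
\end{equation}
For $n=1$ this is the claim, so let $n\ge2$ from now on.

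\medskip\noindent {\em (iv) Rotation of the contour.}
Let $\omega'=(\omega_1,\dots,\omega_{n-1})$ belong to
$\Delta=\Delta_1\times\dots\times\Delta_{n-1}$. Put
$\omega_n=\lambda-\mu-\sum_{j<n}\omega_j$ and
$\Omega_I=\sum_{j\in I}\omega_j$. Then
$\omega_j\ge|k_j|+9\varepsilon$ for all $j$, and so
\begin{equation} \label{margin}
\Omega_I\ge|K_I|+9\varepsilon\quad\mbox{for }I\ne\emptyset\,.
\end{equation}
Consider the sector of $\R^{n-1}$ in which the times $(\tau,0)$ are
ordered by $\sigma$, and let $\sigma(l)=n$. The gaps $r_m>0$ of
(\ref{gaps}) are coordinates in this sector, with Jacobian one. In
terms of them,
\begin{eqnarray}
e^{i\omega'\cdot\tau}G(\tau,0)&=&
\exp\Big(i\sum_{m\ge l}r_m(H_K-\mu+\lambda-\Omega_{I_m})\Big)
F_0(H_K) \nonumber\\
&&\times\; e^{-ir_{n-1}\tilde H_{I_{n-1}}}\cdots
e^{-ir_1\tilde H_{I_1}} \label{sector}\\
&&\times\; F_1(H)\exp\Big(i\sum_{m<l}r_m(H-\Omega_{I_m})\Big)\,.
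\nonumber
\end{eqnarray}
The right-hand side is analytic for $\Im r_m<0$ and strongly
continuous up to the boundary. We have $H_K\le\mu$ on the range of
$F_0(H_K)$, and $H\le\lambda+\varepsilon$ on the range of $F_1(H)$.
Together with $\tilde H_I\ge\lambda-|K_I|-\varepsilon$ and
(\ref{margin}), this bounds the norm of (\ref{sector}) by
\begin{equation} \label{decay}
C\exp\Big(-\sum_m|\Im r_m|\,
\big(\Omega_{I_m}-|K_{I_m}|-2\varepsilon\big)\Big)
\le C\exp\Big(-7\varepsilon\sum_m|\Im r_m|\Big)\,.
\end{equation}

Let $G_E(s)$, $s\in\R^{n-1}$, be the continuation of $G(\tau,0)$ to
$\tau=-is$, taken in each sector separately. It is norm continuous in
the open sectors. By (\ref{decay}) the Laplace transform
$$ {\mathcal L}(\omega')=\int_{\R^{n-1}}e^{\omega'\cdot s}\,G_E(s)\,ds
$$
converges absolutely, and is analytic, in the tube
$\Re\omega'\in\Delta$. In each sector we insert a factor
$\exp(-\eta\sum r_m)$ into (\ref{Y0}) and write the $u_j$ as Fourier
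integrals. We then rotate the contours to the negative imaginary axis
and let $\eta\to0^+$. Both steps are justified by (\ref{decay}), and
they give
$$ Y(0)=(-i)^{n-1}\int_\Delta\prod_{j<n}f_j(\omega_j)\,
   {\mathcal L}(\omega')\,d\omega'\,. $$
Since $f_1,\dots,f_{n-1}$ are arbitrary,
${\mathcal L}(\omega')\in\NN$ for all $\omega'\in\Delta$.

Let $\alpha$ be a bounded linear functional on the bounded operators
which vanishes on $\NN$. Then $\alpha({\mathcal L})$ vanishes on
$\Delta$, and hence in the whole tube. By uniqueness of the Fourier
transform, $\alpha(G_E(s))=0$ in the open sectors. The Hahn--Banach
theorem shows that $G_E(s)\in\NN$ there.

\medskip\noindent {\em (v) Conclusion.}
Take the sector in which $\sigma$ is the identity. We cancel the last
exponential of (\ref{sector}) by multiplying from the right with a
bounded function of $H$, and we undo the truncation as in {\em (ii)}.
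This yields
$$ F_0(H_K)\,e^{-s_{n-1}H_{K_{n-1}}}\cdots e^{-s_1H_{K_1}}\,F_1(H)
   \in\NN $$
for all $s_m>0$, where $K_m=k_1+\dots+k_m$. As the momenta run through
the set (\ref{momenta}), the point $(K_1,\dots,K_{n-1})$ runs through
a nonempty open subset of $\R^{d(n-1)}$. The operator is an entire
function of this point by Remark~\ref{cont}(a). Applying the
functionals $\alpha$ once more, we see that it is negligible for all
$K_1,\dots,K_{n-1}$.

By the Stone--Weierstrass theorem the exponentials can be replaced by
continuous functions vanishing at infinity. Finally,
Remark~\ref{cont}(b) allows us to pass to bounded continuous
functions, one factor at a time. \quad \QED

\begin{remark}
{\rm Only photons with frequencies below
$\max\supp F_1-\inf_PE(P)$, up to an arbitrarily small margin, occur
in the proof. Suppose that $\rho$ is nonzero on $(0,\Lambda)$ only, as
for a sharp ultraviolet cut-off. Then Theorem~\ref{cone} and
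Theorem~\ref{spectrum} below remain valid at the energies smaller than
$\inf_PE(P)+\Lambda$.}
\end{remark}


\Section{Decay of the excited bands}

To draw a spectral conclusion we have to know that the products in
(\ref{word}) generate sufficiently many vectors. This requires that no
translation symmetry has been overlooked, so in this section we assume
that
\begin{description}
\item{\em (a3)} $\Gamma$ is the group of all periods of $V$.
\end{description}
This is not a restriction on the potential.

Some photon modes do not interact with the electron. Let $\hh_c$ be
the closed linear span of the functions $e^{it\omega+iy\cdot k}g_j$,
where $t\in\R$, $y\in\R^d$ and $j=1,\dots,d$. Let $\hh_s$ be its
orthogonal complement. Both subspaces reduce $\omega$ and $k$. We have
$\HH=\HH_c\otimes\FF(\hh_s)$, where
$\HH_c=L^2(X)\otimes\FF(\hh_c)$, and we identify $\HH_c$ with the
subspace of $\HH$ containing no photons from $\hh_s$. It reduces all
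the $H_K$.

\begin{lemma} \label{irred}
Assume (a1)--(a3). A projection $\Pi$ in $\HH_c$ which commutes with
$H_K$ for all $K\in\R^d$ is zero or the identity.
\end{lemma}
{\sl Proof:} We write $W(h)=e^{i\phi(h)}$, and $\simeq$ denotes
equality up to a phase factor. For $y\in\R^d$ the operator $y\cdot v$
generates a group which leaves $Q$ invariant, namely
$$ U(y)=e^{iy\cdot v}\simeq e^{iy\cdot p}\,W(h_y)\,e^{-iy\cdot P_f}\,,
   \qquad h_y=-\kappa\int_0^1e^{-isy\cdot k}\,y\cdot g\;ds\,. $$
Thus $Q$ is a core of $y\cdot v$. The projection $\Pi$ preserves $Q$,
and by (\ref{HK}) it commutes with $v$ there. Hence it commutes with
$U(y)$. Subtracting the form $\frac12\|v\xi\|^2$ from the form of $H$,
we see that $\Pi$ is symmetric with respect to the form of $V+H_f$ on
$Q$. Since $Q$ is a form core, $\Pi$ commutes with
$R(t)=e^{it(V+H_f)}$ as well. It therefore commutes with
\begin{equation} \label{comm1}
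Z=R(t)U(y)R(-t)U(-y)\simeq e^{it(V(x)-V(x+y))}\,
W\big((e^{it\omega}-1)h_y\big)
\end{equation}
and with
$$ R(s)ZR(-s)Z^{-1}\simeq
   W\big((e^{is\omega}-1)(e^{it\omega}-1)h_y\big)\,. $$

The vectors $h\in\hh_c$ for which $W(h)$ commutes with $\Pi$ form a
closed additive group. Conjugation with $R(t)$ and $U(y)$ shows that
it is invariant under $e^{it\omega}$ and $e^{iy\cdot k}$. Let
$\mathfrak l$ be the largest real subspace contained in this group. It
is closed and has the same invariance. Since
$Nh_{y/N}\to-\kappa\,y\cdot g$ as $N\to\infty$, and $\kappa\ne0$, we
find that $(e^{is\omega}-1)(e^{it\omega}-1)g_j\in\mathfrak l$.
Averaging over $s$ and $t$ gives $g_j\in\mathfrak l$. Furthermore,
$\mathfrak l$ is a complex subspace. Indeed, as $\omega>0$,
multiplication by $i$ is a strong limit of operators
$\int\theta(t)e^{it\omega}dt$ with real integrable $\theta$.
Consequently $\mathfrak l=\hh_c$.

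The Fock representation is irreducible, so $\Pi$ acts on the factor
$L^2(X)$ only. It then commutes with the translations $e^{iy\cdot p}$
and, by (\ref{comm1}), with the functions $V(x)-V(x+y)$. These
functions separate the points of $X$. For if they all agree at $x$ and
$x'$, then $V(\cdot+x-x')-V$ is constant. The constant is zero because
$V$ is bounded, so $x-x'\in\Gamma$ by {\em (a3)}. Thus $\Pi$ is a
translation invariant multiplication operator.
\quad \QED \vspace{2mm}

We can now prove the main spectral result.

\begin{theorem} \label{spectrum}
Assume (a1)--(a3). For every $P\in\R^d$ the spectrum of $H(P)$ in the
interval $(E(P),\infty)$ is purely absolutely continuous.
\end{theorem}
{\sl Proof:} Consider the subspace with $N\ge1$ photons from $\hh_s$.
There $H$ acts as
\begin{equation} \label{spect}
H_{k_1+\dots+k_N}\big|_{\HH_c}+\omega_1+\dots+\omega_N\,.
\end{equation}
For fixed $k_1,\dots,k_N$ the two terms act on different tensor
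factors. The second one, being multiplication in the variables
$k_\perp$, is absolutely continuous, and so is then the sum. Hence the
singular subspace of $H$ is contained in $\HH_c$.

Suppose that it contains a vector $\psi\ne0$ whose spectral support is
a compact subset of $[\lambda,\infty)$, where $\lambda>E(P)$. By
Lemma~\ref{irred} the vectors
$$ \theta_{n-1}(H_{K_{n-1}})\cdots\theta_1(H_{K_1})\,\psi $$
span a dense subspace of $\HH_c$. We apply Theorem~\ref{cone} with
$F_1$ equal to one on the spectral support of $\psi$. It shows that
$F_0(H_K)$ annihilates all these vectors if $F_0$ is supported below
$\lambda-|K|$. Therefore
$$ H_K\big|_{\HH_c}\ge\lambda-|K|\qquad\mbox{for all }K\in\R^d\,. $$
Since $\omega_j\ge|k_j|$, the operators (\ref{spect}) are also bounded
below by $\lambda$. Thus $H\ge\lambda$, which contradicts
$\lambda>E(P)$. \quad \QED

\begin{remarks}
{\rm (a) For the crystal of Example~\ref{crystal} the theorem says
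that no excited band survives at any quasimomentum. The decay
amplitude $(\psi,e^{-itH(P)}\psi)$ tends to zero for every $\psi$
orthogonal to the ground states of $H(P)$, if there are any. \\ [1mm]
(b) If $V$ has no nonzero period, then $\mathbf H$ itself is purely
absolutely continuous above its lowest point. This covers a potential
well, at energies both below and above the ionization threshold. It
also covers one-dimensional random potentials, for which
$\frac12p^2+V$ has almost surely pure point spectrum \cite{GMP}.
\\ [1mm]
(c) For $V=0$ we have $\HH=\FF$, and there are no embedded mass shells
at any total momentum or charge. In dimension three a result of this
kind was obtained in \cite{DFP} for a weakly coupled scalar field.
\\ [1mm]
(d) We make no claim about the point $E(P)$ itself. In particular, we
have not excluded that the lowest dressed band has a flat piece, which
would produce an eigenvalue of $\mathbf H$.}
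\end{remarks}


\Section{Long time behavior}

We turn to the second property of negligible operators. In this
section we take $\Gamma=\{0\}$ and $P=0$, whatever the potential is,
and return to the representation (\ref{Htot}). Thus
$$ H={\mathbf H}\,,\qquad H_K=e^{iK\cdot x}He^{-iK\cdot x}\,,\qquad
   v=p-\kappa\phi(e^{-ik\cdot x}g)\,. $$
Let $\AAA$ be the $C^*$-algebra generated by the resolvents of all the
$H_K$. By Lemma~\ref{irred} it acts irreducibly on the electron and
the coupled photon modes in each fiber. Ground states of a dynamical
system are characterized by the fact that no observable lowers their
energy \cite[Prop.~5.3.19]{BR}. Every state acquires this property at
long times.

\begin{theorem} \label{relax}
Assume (a1) and (a2). Then the following statements hold. \\
(a) Let $B\in\AAA$, and let $F_0,F_1\in C_c(\R)$ satisfy
$\max\supp F_0<\min\supp F_1$. Then for every $\psi$
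\begin{equation} \label{ground}
\lim_{t\to\infty}\|F_0(H)\,B\,F_1(H)\,\psi_t\|=0\,.
\end{equation}
(b) For every unit vector $\psi\in Q$
$$ \limsup_{t\to\infty}|(\psi_t,v\,\psi_t)|\le1\,. $$
\end{theorem}
{\sl Proof:} (a) This is Theorem~\ref{cone} with $K=0$. \\
(b) Fix $K$ and $\varepsilon>0$. Suppose first that $\xi$ has spectral
support in $[\lambda,\lambda+\varepsilon]$. By Theorem~\ref{cone} with
$n=1$, the spectral measure of $H_K$ in the state $\xi_t$ is
asymptotically carried by $[\lambda-|K|,\infty)$. As $H_K$ is bounded
below, $\liminf(\xi_t,H_K\xi_t)\ge(\lambda-|K|)\|\xi\|^2$. In view of
(\ref{HK}),
\begin{equation} \label{speed}
\limsup_{t\to\infty}K\cdot(\xi_t,v\,\xi_t)
\le\big(|K|+\tfrac12K^2+\varepsilon\big)\|\xi\|^2.
\end{equation}
Next let $\xi$ be a finite sum of such vectors, with spectral supports
in disjoint closed intervals. The operators $(H+c)^{-1}v_j(H+c)^{-1}$
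belong to $\AAA$, being the derivatives of $(H_K+c)^{-1}$ at $K=0$. By
(a) the cross terms in $(\xi_t,v\,\xi_t)$ tend to zero, so
(\ref{speed}) remains valid. These sums are dense in $Q$, and the
evolution is uniformly bounded on $Q$. Hence (\ref{speed}) holds for
$\psi$. It remains to let $\varepsilon\to0$, to divide by $|K|$, and
to let $K\to0$ along an arbitrary direction.
\quad \QED \vspace{2mm}

Thus an electron which is initially faster than light is slowed down,
for any nonzero charge. To speak about the populations of the original
Bloch bands we need a crystal and a small charge. Assume that
\begin{description}
\item{\em (a4)} the periods of $V$ form a lattice of rank $d$.
\end{description}
Let $h=\frac12p^2+V$, and let $E_0$ be its lowest band function, which
is continuous and periodic with respect to the dual lattice. The
operator
$$ D=h-E_0(p)\ge0 $$
measures the height of the electron energy above the lowest band at
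the same quasimomentum. Let $H^0=h+H_f$, $H_K^0$ and $\AAA^0$ be the
objects introduced above, taken at $\kappa=0$. Denote by $\BB$ the set
of bounded operators $B$ such that $B\AAA^0\subset\AAA^0$. It is a
norm closed algebra with unit.

\begin{lemma} \label{mult}
Under the assumptions (a1) and (a4), $\BB$ contains all continuous
functions of $x$ which have the periods of $V$, and the operators
$\chi(p)$ and $\chi(D)$ for continuous $\chi$ vanishing at infinity.
\end{lemma}
{\sl Proof:} The elements $M\in\AAA^0$ with $(p^2+1)M$ bounded are
dense in $\AAA^0$. Hence $\BB$ is closed under the limits of bounded
families in the sense
\begin{equation} \label{strict}
\|(B_t-B)(p^2+1)^{-1}\|\to0\,.
\end{equation}
Cutting off high energies we see in the same way that
$e^{itH_K^0}\in\BB$. For $K=-y/t$,
$$ e^{-itK^2/2}\,e^{itH_K^0}e^{-itH^0}=e^{i(th+y\cdot p)}e^{-ith}\,.
$$
As $t\to0$ this tends to $e^{iy\cdot p}$ in the sense (\ref{strict}).
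So $\BB$ contains the translations, and therefore also $\chi(p)$. With
$V_y=V(\cdot+y)$ and $h_y=\frac12p^2+V_y$ we have further
$$ \frac1{it}\Big(e^{iy\cdot p}e^{itH^0}e^{-iy\cdot p}e^{-itH^0}-1
   \Big)=\frac1t\int_0^te^{ish_y}(V_y-V)\,e^{-ish}\,ds\,. $$
This tends to $V_y-V$ in the sense (\ref{strict}), because $V$ is a
uniform limit of smooth periodic functions. We saw in the proof of
Lemma~\ref{irred} that the functions $V_y-V$ separate the points of
the unit cell, regarded as a torus. By the Stone--Weierstrass theorem
$\BB$ contains all continuous periodic functions. Finally,
$(D+c)^{-1}$ is given for large $c$ by a Neumann series in $V$ and
$(\frac12p^2-E_0(p)+c)^{-1}$. \quad \QED

\begin{theorem} \label{band}
Assume (a1), (a2) and (a4). For every $\psi\in L^2(\R^d)\otimes\FF$
and every $\delta>0$,
$$ \lim_{\kappa\to0,\ \kappa\ne0}\ \limsup_{t\to\infty}\
   \big\|1_{[\delta,\infty)}(D)\,e^{-it{\mathbf H}}\psi\big\|=0\,. $$
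\end{theorem}
{\sl Proof:} Let $B\in\BB$, and let $F_0,F_1$ be as in
Theorem~\ref{relax}. We may write $BF_1(H^0)=MF_1(H^0)$ with
$M\in\AAA^0$, and approximate $M$ in norm by a polynomial in the
resolvents of the $H_K^0$. The same polynomial in the resolvents of
the $H_K$ belongs to $\AAA$, and it depends norm continuously on
$\kappa$. It follows from (\ref{ground}) that
\begin{equation} \label{transfer}
\lim_{\kappa\to0}\ \limsup_{t\to\infty}\
\|F_0(H^0)\,B\,F_1(H^0)\,\psi_t\|=0\,.
\end{equation}

Fix $\vartheta\in C_c(\R)$ with $0\le\vartheta\le1$. On the range of
$\vartheta(H^0)$ we have $D\le E'$ for some $E'$. Choose continuous
functions $\chi_0$ and $\chi_1$ such that
\begin{eqnarray*}
&&\supp\chi_0\subset[-\delta/4,\delta/4]\,,\qquad \chi_0(0)=1\,,\\
&&\supp\chi_1\subset[3\delta/4,E'+1]\,,\qquad
\chi_1=1\ \mbox{ on }[\delta,E']\,.
\end{eqnarray*}
Consider the operators
$$ B=\chi_0(D)\,Y\,\chi_1(D)\,,\qquad Y=e^{i\ell\cdot x}\chi(p)\,, $$
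where $\ell$ belongs to the dual lattice and $\chi\in C_c(\R^d)$. They
lie in $\BB$ by Lemma~\ref{mult}. They commute with
$H^0-D=E_0(p)+H_f$, so they lower $H^0$ by at least $\delta/2$. If
$F_1$ is supported in an interval of length $\delta/4$, we therefore
have $BF_1(H^0)=F_0(H^0)BF_1(H^0)$ for a suitable $F_0$ supported
below $F_1$. Splitting $\vartheta$ into such pieces we get from
(\ref{transfer})
\begin{equation} \label{Bsmall}
\lim_{\kappa\to0}\ \limsup_{t\to\infty}\
\|B\,\vartheta(H^0)\,\psi_t\|=0\,.
\end{equation}

Let $D(q)$ and $Y(q)$ be the Floquet fibers of $D$ and $Y$. Consider
the pairs $(q,\xi)$, where $q$ lies in the closed Brillouin zone and
$\xi$ is a unit vector in the spectral subspace of $D(q)$
corresponding to $\supp\chi_1$. They form a compact set. The operators
$Y(q)$ include all the matrix units of the plane-wave basis, and
$\chi_0(D(q))\ne0$. Hence for each pair there is a $Y$ with
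$\chi_0(D(q))Y(q)\xi\ne0$. By compactness finitely many $Y_j$ suffice
for all the pairs, and the corresponding $B_j$ satisfy
$$ \|\chi_1(D)\xi\|\le C\sum_j\|B_j\xi\|\qquad
   \mbox{for all }\xi\in L^2(\R^d)\otimes\FF\,. $$
Consequently,
$$ \|1_{[\delta,\infty)}(D)\psi_t\|\le
   C\sum_j\|B_j\vartheta(H^0)\psi_t\|
   +\|\vartheta(H)-\vartheta(H^0)\|\,\|\psi\|
   +\|(1-\vartheta(H))\psi\|\,. $$
By (\ref{Bsmall}) and Remark~\ref{cont}(a), the double upper limit of
the left-hand side is at most $\|(1-\vartheta(H^0))\psi\|$. This can
be made arbitrarily small by the choice of $\vartheta$.
\quad \QED \vspace{2mm}

If the lowest band is separated from the others by a gap larger than
$\delta$ at each quasimomentum, then $1_{[\delta,\infty)}(D)$ is the
projection onto the excited bands. For $\kappa=0$ their population is
constant in time. For a small nonzero charge Theorem~\ref{band} shows
that it becomes small and stays small, whatever the initial state of
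the electron and the field.


\end{document}
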